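\documentclass[10pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sS}{\mathscr S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sH}{\mathsf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\bar}{\overline}
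\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Finite-size corrections for non-convex spin glasses]{Finite-size corrections for non-convex multi-species\\ spin glasses with centered Ising spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Issa and Mourrat showed that the free energy of a multi-species spin glass with centered $\pm1$ spins converges to a Hopf formula, whether or not the covariance function is convex. We prove that this formula bounds the free energy at every size $N$. The error is $O(N^{-4/7})$ for all models, and $O(N^{-2/3})$ when there is no random external field. A bound of order $N^{-1/2}$ holds with an absolute constant, down to zero temperature. The best previous rate for non-convex models was $N^{-1/4}$.
\end{abstract}

\maketitle

\section{Introduction}

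This paper estimates the distance between the free energy of a multi-species spin glass of size $N$ and its limit. We first describe the models. Let $\sS$ be a finite set, let $(I_s)_{s\in\sS}$ be a partition of $\{1,\dots,N\}$ into nonempty sets, and put $\lambda_s=|I_s|/N$. Let $\xi:\R^\sS\to\R$ be an everywhere convergent power series with nonnegative coefficients and $\xi(0)=0$. It need not be convex; the bipartite model $\xi(a)=a_1a_2$ is a basic example. The Hamiltonian is the centered Gaussian field on $\{-1,1\}^N$ with covariance
\[
\E[H_N(\sigma)H_N(\sigma')]=N\xi\bigg(\Big(\frac1N\sum_{i\in I_s}\sigma_i\sigma_i'\Big)_{s\in\sS}\bigg).
\]
With the conventions of \cite{CIM}, we set, for $t\ge0$,
\[
F_N(t)=-\frac1N\log\sum_{\sigma}2^{-N}\exp\big(\sqrt{2t}H_N(\sigma)-Nt\xi(\lambda)\big),\qquad \bar F_N(t,0)=\E F_N(t).
\]
Let $\cQ_r$ be the set of right-continuous increasing paths $[0,1)\to\R_+$ that belong to $L^r$, where ``increasing'' is meant in the wide sense. Adding a cascade field indexed by $q\in\cQ_1^\sS$ gives the enriched free energy $\bar F_N(t,q)$, which is recalled in Section~\ref{s.model}. At $t=0$ it equals $\psi(q)=\sum_s\lambda_s\psi_\circ(q_s)$, where $\psi_\circ$ is the enriched free energy of one spin. Define
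\begin{equation}\label{e.hopf}
f_\lambda(t,q)=\sup_{p\in\cQ_\infty^\sS}\inf_{q'\in\cQ_\infty^\sS}\Big\{\psi(q')+\int_0^1(q-q')\cdot p+t\int_0^1\xi(p)\Big\}.
\end{equation}
This quantity depends on $N$ only through $\lambda$. By \cite[Theorem~1.1]{CIM}, if $\lambda\to\lambda_\infty$ as $N\to\infty$, then $\bar F_N(t,q)\to f_{\lambda_\infty}(t,q)$. That proof gives no rate. Our main result is the following.

\begin{theorem}\label{t.main}
Let $N\ge1$, $t\ge0$, $q\in\cQ_1^\sS$ and $M\ge1$.
\begin{enumerate}
\item With an absolute constant $C$, we have
\begin{equation}\label{e.main1}
0\le\bar F_N(t,q)-f_\lambda(t,q)\le C\sum_{s\in\sS}\sqrt{\frac{t\lambda_s\partial_s\xi(\lambda)}{N}}.
\end{equation}
\item If $t\le M$ and $|q|_{L^\infty}\le M$, then
\begin{equation}\label{e.main2}
\bar F_N(t,q)-f_\lambda(t,q)\le C(\xi,M)\,N^{-4/7}.
\end{equation}
\item If $\nabla\xi(0)=0$, $t\le M$ and $\min_s\lambda_s\ge1/M$, then
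\begin{equation}\label{e.main3}
\bar F_N(t,0)-f_\lambda(t,0)\le C(\xi,M)\,N^{-2/3}.
\end{equation}
\end{enumerate}
\end{theorem}

The condition $\nabla\xi(0)=0$ says that $H_N$ contains no random external field. Nothing is assumed about the temperature or about the optimizers in \eqref{e.hopf}. Since $f_\lambda$ is Lipschitz in $\lambda$ (by \cite[Theorem~1.1 and Lemma~3.3]{CIM}), the same rates hold for $|\bar F_N-f_{\lambda_\infty}|$ when $\lambda=\lambda_\infty+O(1/N)$. The theorem also gives a rate for the ground state, and a rate for the free energy before averaging.

\begin{corollary}\label{c.main}
The limit $e_\lambda=\lim_{t\to\infty}(t\xi(\lambda)-f_\lambda(t,0))/\sqrt{2t}$ exists, and with an absolute constant $C$,
\[
0\le e_\lambda-\frac1N\E\max_\sigma H_N(\sigma)\le C\sum_{s\in\sS}\sqrt{\frac{\lambda_s\partial_s\xi(\lambda)}N}.
\]
Under the assumptions of Theorem~\ref{t.main}(3), we have $\Var(NF_N(t))\le C(\xi,M)N^{5/9}$, and thus $\|F_N(t)-f_\lambda(t,0)\|_{L^2}\le C(\xi,M)N^{-2/3}$.
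\end{corollary}

\begin{remark}[Sharpness and limitations]
The right side of \eqref{e.main1} is at most $C(t\,\lambda\cdot\nabla\xi(\lambda)\,|\sS|/N)^{1/2}$. Formula \eqref{e.hopf} therefore remains asymptotically exact with $o(N)$ species, as long as $\lambda\cdot\nabla\xi(\lambda)$ stays bounded. For every $N$, there is a model for which \eqref{e.main1} is attained up to the constant. Take $|\sS|=N$ and $\xi(a)=N\sum_sa_s^2$. Then $\bar F_N(t,0)=t$, while $f_\lambda$ is the limit free energy of the Sherrington--Kirkpatrick (SK) model, so both the difference and its bound are of order $\sqrt t$ for large $t$.

For a fixed model, we do not claim that the exponents $4/7$ and $2/3$ are optimal. We have not been able to reach the exponent $2/3$ for general $q$. As in \cite{CIM}, deterministic external fields are not covered.
\end{remark}

The proof has four steps.

(1) We attach a cascade field to every monomial in the spins. The free energy is jointly convex in all the covariances, and this gives the lower bound in \eqref{e.main1}.

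(2) In the dual variational problem, we replace the overlap $R$ by $R^\eps=(1-\eps)R+\eps p$, where $p$ is the mean of $R$ given the level $u\in[0,1)$ at which two replicas separate. The derivative in $\eps$ is a sum of conditional covariances between $R_s$ and $\partial_s\xi(R^\eps)$.

(3) The fluctuations of each of these two quantities are governed by a susceptibility. For non-convex $\xi$, the critical point relation does not directly bound either susceptibility. It does bound their \emph{product}, by $(N\eps)^{-2}$. A cubic estimate turns this into the bound $(N\eps)^{-2/3}v^{-1/3}$ for the covariance integrated over $u\in[v/2,v)$. This bound is integrable in $\eps$, so no regularizing field of positive size has to be paid for.

(4) Only the levels $u$ close to $0$ prevent step (3) from going below $N^{-1/2}$. We switch these levels off, and return to the original model by extrapolation, using concavity in the cascade parameters.

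\medskip
\noindent\textbf{Related works.}
For convex $\xi$, the limit is given by the Parisi formula \cite{Gue,Tal,Pan}, and the lower bound in \eqref{e.main1} corresponds to Guerra's bound. For non-convex $\xi$, an asymptotic lower bound was proved in \cite{Mou1,Mou2}. The limit for centered Ising spins was identified in \cite{CIM}, using the convexity of $\psi_\circ$, which was also proved in \cite{Ho1}. Later works treat spherical spins \cite{CM}, external fields \cite{BM} and vector spins \cite{Ho2,CHI}.

The quantitative theory that we build on is due to Aronow and Lopatto \cite{AL}. For the low-temperature SK model without field, they bound the finite-size correction by $O(N^{-2/3})$, using that the Parisi measure is supported on an interval. They also bound the variance by $O(N^{7/15})$, which for that model is better than Corollary~\ref{c.main}. We take from their work the observation that the disorder is log-concave given a sampled configuration, its combination with gauge symmetry and the Brascamp--Lieb inequality, and the averaging over intervals of levels. In particular, \eqref{e.varY} below is their estimate, written for general kernels. This method was brought to non-convex models in \cite{Ho2,BM,CHI}. It shows that the Hamilton--Jacobi equation holds up to an error $O((N\eps)^{-1/3})$ at paths of slope at least $\eps$ \cite[Proposition~3.1]{CHI}.

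The result closest to Theorem~\ref{t.main} is that of Camilli, Contucci and Mingione \cite[Theorem~2]{CCM}. By an adaptive interpolation, they prove $|\bar F_N(t,0)-f_\lambda(t,0)|\le CN^{-1/4}$ for the present models. To our knowledge, this was the best available rate.

We claim no priority for the two convexity properties in Section~\ref{s.model}, which serve as tools. The first is proved by conditioning on two replicas, a device that also appears in \cite{EA}. The second is the argument of Auffinger and Chen \cite{AC}; see also \cite{WKC}. Its use to bound a variance appears in \cite{Sch}. The improved rates come from steps (2)--(4).

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{s.model} introduces the enriched model and its convexity properties. Section~\ref{s.crit} contains a lemma on critical points and the lower bound. Section~\ref{s.cov} proves the covariance estimates, and Section~\ref{s.interp} applies them along the interpolation. Section~\ref{s.hopf} gives the two estimates needed for the extrapolation. Theorem~\ref{t.main} and Corollary~\ref{c.main} are proved in Section~\ref{s.proof}.

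\section{Enriched model and convexity properties}\label{s.model}

In this section we define a free energy in which every monomial carries its own cascade field. From now on, we replace $\xi$ by $t\xi$ and take $t=1$.

\subsection{Kernels and recursion}
Let $\mathcal A$ be the set of all subsets of $\{1,\dots,N\}$. For $\tau\in\{-1,1\}^N$, write $\tau_A=\prod_{i\in A}\tau_i$ and $\chi(\tau)=(\tau_A)_{A\in\mathcal A}$. A \emph{kernel} is a function $K(\tau)=\sum_AK_A\tau_A$. We identify it with the vector $(K_A)\in\R^{\mathcal A}$ and, in matrix products, with the corresponding diagonal matrix. For $y\in\R^{\mathcal A}$, we write $K[y]=\sum_AK_Ay_A$.

Inequalities between kernels are understood coefficientwise. Sums and pointwise products of nonnegative kernels are nonnegative. If $K\ge0$, then $|K(\tau)|\le K(\one)$, where $\one=(1,\dots,1)$. The overlap kernels are $R_s(\tau)=N^{-1}\sum_{i\in I_s}\tau_i$, and $R=(R_s)_{s\in\sS}$.

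A \emph{grid} is a sequence $0\le m_0<\dots<m_k<m_{k+1}=1$; note that $m_0>0$ is allowed. We put $\delta_j=m_{j+1}-m_j$ and $\delta_{-1}=m_0$. The \emph{mesh} is $\max_{0\le j\le k}\delta_j$. A sequence $(x_j)_{0\le j\le k}$ is identified with the step function equal to $x_j$ on $[m_j,m_{j+1})$, and integrals without bounds are over $[m_0,1)$. Gradients are taken for the scalar product $\la x,y\ra=\sum_{j=0}^k\delta_jx_j\cdot y_j$. We denote by $\cC$ the cone of sequences of kernels with $0\le x_0\le\dots\le x_k$, and by $\cC^\sS$ the analogous cone of sequences in $\R^\sS$.

Let $x\in\cC$ and $x_{-1}=0$. Let $a_j$ be the diagonal matrix with entries $a_{j,A}=(2N(x_{j,A}-x_{j-1,A}))^{1/2}$, and let $g_0,\dots,g_k$ be independent standard Gaussian vectors in $\R^{\mathcal A}$. Define
\begin{equation}\label{e.rec}
\Phi_k(z)=\log\sum_\sigma2^{-N}e^{z\cdot\chi(\sigma)},\qquad\Phi_{j-1}(z)=\frac1{m_j}\log\E e^{m_j\Phi_j(z+a_jg_j)},
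\end{equation}
where the last expression means $\E\Phi_j(z+a_jg_j)$ if $m_j=0$. These functions are smooth and convex. We set
\[
\cF(x)=x_k(\one)-N^{-1}\Phi_{-1}(0).
\]
Subdividing a cell of the grid does not change $\cF(x)$. For $q\in\cC^\sS$ and an increasing sequence $c$ in $[0,1]$, let
\[
F^m(c,q)=\cF\big((\xi(c_jR)+q_j\cdot R)_j\big),\qquad\psi^m(q)=\cF\big((q_j\cdot R)_j\big).
\]
When $m_0=0$, the recursive formula for cascades \cite[Theorem~5.25]{DM} gives $F^m(1,q)=\bar F_N(1,q)$ and $\psi^m(q)=\psi(q)$. The function $\bar F_N(t,\cdot)$ is Lipschitz for the $L^1$ norm \cite[Proposition~3.4]{CIM}, so these identities determine it on $\cQ_1^\sS$.

\subsection{Tilted measures}
Put $X_j=\sum_{i\le j}a_ig_i$ and $X_{-1}=0$. From now on, $\P$ and $\E$ refer to the law of $(g,\sigma)$ with density
\begin{equation}\label{e.density}
e^{X_k\cdot\chi(\sigma)-\Phi_k(X_k)}\prod_{j=0}^ke^{m_j(\Phi_j(X_j)-\Phi_{j-1}(X_{j-1}))}=\exp\Big(X_k\cdot\chi(\sigma)-\sum_{j=-1}^k\delta_j\Phi_j(X_j)\Big)
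\end{equation}
relative to the product of the Gaussian and uniform laws. Let $\cG_j$ be generated by $g_0,\dots,g_j$. Set $M_j=\nabla\Phi_j(X_j)$ and $\Lambda_j=\nabla^2\Phi_j(X_j)$, with $M_{k+1}=\chi(\sigma)$ and $\Lambda_{k+1}=0$. Differentiating \eqref{e.rec} gives, for $-1\le j\le k$,
\begin{equation}\label{e.mart}
M_j=\E[\chi(\sigma)\mid\cG_j],\qquad\Lambda_j=\E[\Lambda_{j+1}\mid\cG_j]+m_{j+1}\Cov(M_{j+1}\mid\cG_j).
\end{equation}
With $\Sigma_j=\Cov(\chi(\sigma)\mid\cG_j)$, it follows that, as quadratic forms,
\begin{equation}\label{e.order}
m_{j+1}\Sigma_j\preceq\Lambda_j\preceq\Sigma_j.
\end{equation}

For $-1\le j\le k$, let $\P_j$ be the law of two copies $(g^1,\sigma^1)$ and $(g^2,\sigma^2)$ that share $g_0,\dots,g_j$ and are independent given $\cG_j$. We write $\tau=(\sigma_i^1\sigma_i^2)_i$ and $y_{j,A}=\E_j\tau_A=\E M_{j,A}^2$, so that $\E_jK(\tau)=K[y_j]$. Since $(M_j)$ is a martingale, $y=(y_j)_{0\le j\le k}$ belongs to $\cC$, and its entries are at most~$1$.

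Given the spins, the Gaussian variables have a density $e^{-V}$. Up to an affine term, $V$ is half the squared norm plus
\begin{align}
&\textstyle\sum_{i=0}^k\delta_i\Phi_i(X_i)&&\text{under }\P,\label{e.V1}\\
&\textstyle\sum_{i<j}\delta_i\Phi_i(X_i)+(2m_{j+1}-m_j)\Phi_j(X_j)+\sum_{i>j}\delta_i\big(\Phi_i(X_i^1)+\Phi_i(X_i^2)\big)&&\text{under }\P_j.\label{e.V2}
\end{align}
The middle term of \eqref{e.V2} is absent for $j=-1$. In all cases $\nabla^2V\succeq\mathrm{Id}$. The Brascamp--Lieb inequality \cite[Theorem~4.1]{BL} states that under such a density, the variance of a smooth function $f$ is at most the mean of $\nabla f\cdot(\nabla^2V)^{-1}\nabla f$.

For $\omega\in\{-1,1\}^N$, the gauge transformation $\sigma_i\mapsto\omega_i\sigma_i$, $g_{j,A}\mapsto\omega_Ag_{j,A}$ preserves $\P$. Applied to both copies, it preserves $\P_j$. We call $f$ \emph{admissible} in either of the following cases:
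\begin{itemize}
\item $f$ is a gauge-invariant function of one copy;
\item $f$ is a gauge-invariant function of two copies, and changes sign when they are exchanged.
\end{itemize}
In the first case, $\E[f\mid\sigma]$ is constant. In the second, $\E_j[f\mid\sigma^1,\sigma^2]$ is a function of $\tau$. It is therefore both symmetric and antisymmetric, so it vanishes. Hence the \emph{unconditional} variance of an admissible function, under $\P$ or $\P_j$, satisfies
\begin{equation}\label{e.BL}
\Var f\le\E\big[\nabla f\cdot(\nabla^2V)^{-1}\nabla f\big]\le\E|\nabla f|^2.
\end{equation}
Finally, Gaussian integration by parts in \eqref{e.density} gives
\begin{equation}\label{e.ibp}
\E[g_{i,A}\sigma_A]=a_{i,A}\Big(1-\sum_{j=i}^k\delta_jy_{j,A}\Big).
\end{equation}

\subsection{Convexity in the covariance and concavity in the grid}

\begin{proposition}\label{p.convex}
The function $\cF$ is convex and continuously differentiable on $\cC$, with $\nabla\cF(x)=y$.
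\end{proposition}

\begin{proof}
Both $\cF$ and $y$ are continuous on $\cC$, so it suffices to work in the interior. Let $x$ move at constant speed along a line, and denote derivatives by dots. Then $a_{i,A}\dot a_{i,A}=N(\dot x_{i,A}-\dot x_{i-1,A})$ and $a_{i,A}\ddot a_{i,A}=-\dot a_{i,A}^2$. Put $T=\sum_{i,A}\dot a_{i,A}g_{i,A}\sigma_A$. The first derivative of $\Phi_{-1}(0)$ is $\E T$, and \eqref{e.ibp} gives $\dot\cF=\la\dot x,y\ra$.

Let $T_j=\E[T\mid\cG_j]$ and $T_{k+1}=T$. Differentiating \eqref{e.rec} twice, we get
\begin{align*}
\ddot\Phi_{-1}(0)&=\sum_{i,A}\ddot a_{i,A}\E[g_{i,A}\sigma_A]+\sum_{j=0}^{k+1}m_j\E(T_j-T_{j-1})^2\\
&=-\sum_{i,A}\dot a_{i,A}^2\Big(1-\sum_{j=i}^k\delta_jy_{j,A}\Big)+\sum_{j=-1}^k\delta_j\E(T-T_j)^2.
\end{align*}
The difference $T^1-T^2$ between the two copies is admissible. By \eqref{e.BL},
\[
\E(T-T_j)^2=\tfrac12\E_j(T^1-T^2)^2\le\sum_{i,A}\dot a_{i,A}^2\big(1-\one_{\{i\le j\}}y_{j,A}\big).
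\]
Since $\sum_{j=-1}^k\delta_j=1$, we obtain $\ddot\Phi_{-1}(0)\le0$.
\end{proof}

\begin{proposition}\label{p.concave}
For fixed $(x_0,\dots,x_k)$, the quantity $\cF(x)$ defined through \eqref{e.rec} is a concave function of $(m_0,\dots,m_k)\in[0,1]^{k+1}$.
\end{proposition}

\begin{proof}
We follow \cite{AC}. For $r\in[j,j+1)$, put $a(r)=a_j$ and $m(r)=m_j$. Let $\Phi(r,\cdot)$ be defined like $\Phi_{j-1}$, with $\sqrt{j+1-r}\,a_j$ in place of $a_j$. Then $2\partial_r\Phi+\tr(a^2\nabla^2\Phi)+m|a\nabla\Phi|^2=0$. Let $W$ be a Brownian motion, let $\alpha$ be a bounded progressively measurable process, and let $\mathrm dZ=a(\mathrm dW+m\alpha\dd r)$ with $Z_0=0$. It\^o's formula gives
\[
\Phi_{-1}(0)=\E\Big[\Phi_k(Z_{k+1})-\frac12\int_0^{k+1}m|\alpha|^2\Big]+\frac12\E\int_0^{k+1}m\,|\alpha-a\nabla\Phi(r,Z_r)|^2.
\]
The last term vanishes for the feedback control, so $\Phi_{-1}(0)$ is the supremum over $\alpha$ of the first term. For fixed $\alpha$, that term is convex in $m$, because $Z_{k+1}$ is affine in $m$ and $\Phi_k$ is convex.
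\end{proof}

\section{Critical points and one-sided bound}\label{s.crit}

We now show that suprema of Hopf type are attained at critical points, and deduce the lower bound. In the next lemma, $\mathcal D$ is either $\cC$ or $\cC^\sS$, and $\mathcal D_{\le b}$ is the set of its elements with all entries at most $b$. For a function $\Theta$ on $\mathcal D$, we write $\Theta^*(y)=\sup_{x\in\mathcal D}\{\la x,y\ra-\Theta(x)\}$.

\begin{lemma}\label{l.crit}
Let $\Theta$ be convex and $C^1$ on $\mathcal D$, with $\Theta(0)=0$ and $\nabla\Theta(\mathcal D)\subseteq\mathcal D_{\le1}$. Let $\sH$ be $C^1$, with $\nabla\sH(\mathcal D)\subseteq\mathcal D$. Then $\sH-\Theta^*$ has a maximizer $y$ over $\mathcal D_{\le2}$ such that $y=\nabla\Theta(x)$ for $x=\nabla\sH(y)$.
\end{lemma}

\begin{proof}
For $\kappa>0$, let $\Theta_\kappa=\Theta+\frac\kappa2|\cdot|^2$. Its conjugate is $C^1$ on the whole space, and the gradient of $\Theta_\kappa^*$ is the unique maximizer in its definition. Also $\Theta_\kappa^*\le\Theta^*$, and $\Theta_\kappa^*(0)=0$ because $\Theta\ge0$. Let $y'$ maximize $\sH-\Theta_\kappa^*$ over $\mathcal D_{\le2}$, and set
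\[
x=\nabla\Theta_\kappa^*(y')\in\mathcal D,\qquad y=\nabla\Theta(x)+\kappa x\in\mathcal D.
\]
The optimality of $x$ gives $\la y-y',z\ra\ge0$ for all $z\in\mathcal D$, with equality for $z=x$. The inequality implies $\sH(y)\ge\sH(y')$, by integrating $\nabla\sH$ along the segment. The equality implies $\Theta_\kappa^*(y)=\la x,y\ra-\Theta_\kappa(x)=\Theta_\kappa^*(y')$.

By convexity, $\la x,\nabla\Theta(x)\ra\ge\Theta(x)$. Hence $\frac\kappa2|x|^2\le\Theta_\kappa^*(y')\le\sH(y')-\sH(0)$, which is bounded uniformly in $\kappa$. So $\kappa x\to0$ as $\kappa\to0$. For small $\kappa$, the point $y$ thus lies in $\mathcal D_{\le3/2}$ and is also a maximizer.

We can move from $y$ in the direction of any $z\in\mathcal D$, and in the direction $-x$, without leaving $\mathcal D_{\le2}$. Since $\nabla\Theta_\kappa^*(y)=x$, the vector $n=x-\nabla\sH(y)$ satisfies $\la n,z\ra\ge0$ for $z\in\mathcal D$ and $\la n,x\ra=0$. Therefore $|n|^2=-\la n,\nabla\sH(y)\ra\le0$, that is, $x=\nabla\sH(y)$. In particular, $(x,y)$ stays bounded as $\kappa\to0$. Since $\sH(y)-\la x,y\ra+\Theta_\kappa(x)\ge\sup_{\mathcal D_{\le2}}(\sH-\Theta^*)$, any limit point has the required properties.
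\end{proof}

For $q\in\cC^\sS$, the Hopf formula on the grid $m$ is
\begin{equation}\label{e.fm}
f^m(q)=\sup_{p\in\cC^\sS}\Big\{\la q,p\ra+\int\xi(p)-(\psi^m)^*(p)\Big\}.
\end{equation}
Since $\nabla\psi^m\le\lambda$, only paths $p\le\lambda$ contribute to \eqref{e.fm} or to \eqref{e.hopf}. In particular, both are Lipschitz in $q$ for the $L^1$ norm. By Lemma~\ref{l.crit}, the supremum in \eqref{e.fm} is attained at some $p$ satisfying
\begin{equation}\label{e.critp}
p=\nabla\psi^m(r),\qquad r=q+\nabla\xi(p).
\end{equation}

\begin{lemma}\label{l.grid}
If $m_0=0$, then $f^m(q)\le f_\lambda(1,q)$. For a fixed step path $q$, the difference tends to zero along grids that contain the jumps of $q$ and whose mesh tends to zero.
\end{lemma}

\begin{proof}
Let a bar denote averaging over the cells of $m$, and let $q'$ be a step path on a finer grid. On that grid, the gradient of $\psi$ at $\bar{q'}$ is constant on the cells of $m$, since $M_{j+1}=M_j$ whenever $x_{j+1}=x_j$. By convexity, $\psi(q')\ge\psi(\bar{q'})$, and this extends to $q'\in\cQ_\infty^\sS$ by density. So if $p\in\cC^\sS$, the infimum in \eqref{e.hopf} may be restricted to $\cC^\sS$. This proves the inequality.

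Conversely, let $p\in\cQ_\infty^\sS$, and restrict the infimum in \eqref{e.hopf} to $\cC^\sS$. This bounds it above by $f^m(q)+\int(\xi(p)-\xi(\bar p))$, and the last integral tends to zero with the mesh.
\end{proof}

\begin{proposition}[Lower bound]\label{p.lower}
Let $q,r\in\cC^\sS$ and $p=\nabla\psi^m(r)$. For every increasing sequence $c$ in $[0,1]$,
\[
F^m(c,q)\ge\la q,p\ra+\int\xi(cp)-(\psi^m)^*(p).
\]
In particular, $F^m(1,q)\ge f^m(q)$.
\end{proposition}

\begin{proof}
Consider the point $x=(r_j\cdot R)_j$. At this point, the $\tau_i$ are independent under $\P_j$, with means in $[0,1]$, and $\E_jR=p_j$. Therefore $\E_j[\tau_{i_1}\cdots\tau_{i_n}]\ge\prod_l\E_j\tau_{i_l}$, even when indices are repeated. Expanding $\xi$, we get $\E_j\xi(c_jR)\ge\xi(c_jp_j)$. Since $\cF$ lies above its tangent plane at $x$,
\[
F^m(c,q)\ge\psi^m(r)+\la q-r,p\ra+\int\xi(cp).
\]
This is the first claim, as $(\psi^m)^*(p)=\la r,p\ra-\psi^m(r)$. For the second, take $r$ from \eqref{e.critp}.
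\end{proof}

\section{Covariance estimates}\label{s.cov}

The goal of this section is to bound the covariance of two kernels using only the product of their susceptibilities. In this section and the next, $C$ denotes an absolute constant.

Fix $x\in\cC$. The \emph{susceptibility} of a kernel $K\ge0$ at level $j$ is
\[
\gamma_j(K)=\E\tr(K\Lambda_jK\Lambda_j)=\sum_{A,A'}K_AK_{A'}\E\Lambda_{j,AA'}^2.
\]
For a sequence $K\in\cC$, we write $\gamma_j^K=\gamma_j(K_j)$ and
\[
S_j=M_j\cdot K_jM_j=\E_j[K_j(\tau)\mid\cG_j],\qquad Y_j=2\chi(\sigma)\cdot K_jM_j-M_j\cdot K_jM_j.
\]
We view these as step functions of $u\in[m_0,1)$, and set
\[
D^K(u)=(\Var S(u))^{1/2},\qquad B^K(v)=\sup_{u<v}\|S(u)\|_{L^2}.
\]
Since $0\le S_j\le K_k(\one)$, we have $B^K(v)\le K_k(\one)$.

\begin{lemma}\label{l.BL}
For every bounded measurable function $\phi$ and every $0\le j\le k$,
\begin{gather}
\Var\Big(\int\phi Y\Big)\le4\int\phi(u)^2\,\frac{\gamma^K(u)}u\dd u,\label{e.varY}\\
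\E_j\big(K_j(\tau)-S_j\big)^2\le3\gamma_j^K/m_{j+1}^2.\label{e.thermal}
\end{gather}
\end{lemma}

\begin{proof}
For a direction $z$ in the space of Gaussian variables, let $z_j$ be the induced variation of $X_j$. Suppose that $z\cdot\nabla f=\sum_jz_j\cdot\Lambda_je_j$ and $z\cdot\nabla^2Vz\ge\sum_j\beta_jz_j\cdot\Lambda_jz_j$ for all $z$, where the $e_j$ are vectors and $\beta_j>0$. Then
\begin{equation}\label{e.dual}
\nabla f\cdot(\nabla^2V)^{-1}\nabla f=\sup_z\{2z\cdot\nabla f-z\cdot\nabla^2Vz\}\le\sum_j\beta_j^{-1}e_j\cdot\Lambda_je_j.
\end{equation}
Moreover, \eqref{e.order} gives $\E\tr(K_j\Lambda_jK_j\Sigma_j)\le\gamma_j^K/m_{j+1}$.

Let $\phi_j$ be the integral of $\phi$ over the $j$-th cell. The function $f=\sum_j\phi_jY_j$ is admissible. By \eqref{e.V1}, we can apply \eqref{e.dual} with $\beta_j=\delta_j$ and $e_j=2\phi_jK_j(\chi(\sigma)-M_j)$. Then \eqref{e.BL} gives $\Var f\le4\sum_j\phi_j^2\gamma_j^K/(\delta_jm_{j+1})$. The Cauchy--Schwarz inequality on each cell yields \eqref{e.varY}.

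By conditional independence, the left side of \eqref{e.thermal} equals
\[
\E\tr(K_j\Sigma_jK_j\Sigma_j)+2\E[M_j\cdot K_j\Sigma_jK_jM_j].
\]
The first term is at most $\gamma_j^K/m_{j+1}^2$ by \eqref{e.order}. The second is the variance of the admissible function $f=(\chi(\sigma^1)-\chi(\sigma^2))\cdot K_jM_j$. By \eqref{e.V2}, we can apply \eqref{e.dual} with the single index $j$, with $\beta_j=m_{j+1}$ and $e_j=K_j(\chi(\sigma^1)-\chi(\sigma^2))$. This bounds the second term by $2\gamma_j^K/m_{j+1}^2$.
\end{proof}

The next estimate requires no upper bound on $\gamma^K$, which may vary arbitrarily from one level to another.

\begin{lemma}[Cubic estimate]\label{l.cubic}
For every $v\in(m_0,1]$ and $\eta>0$,
\[
\int_{m_0}^vD^K(u)^3\,\frac{u\dd u}{\gamma^K(u)+\eta}\le CB^K(v).
\]
\end{lemma}

\begin{proof}
Write $D=D^K$ and $B=B^K(v)$, and let $\nu$ be the measure $u\dd u/(\gamma^K(u)+\eta)$. The function $P=\E S=\E Y$ is increasing. On $(m_0,v)$, both $P$ and $D$ take values in $[0,B]$.

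\smallskip
\noindent\emph{Step 1: comparison with averages.}
For $i\le j\le i'$, we have
\begin{equation}\label{e.sandwich}
\E[Y_i\mid\cG_j]\le S_j\le\E[Y_{i'}\mid\cG_j].
\end{equation}
Indeed, the left side is $2M_j\cdot K_iM_i-M_i\cdot K_iM_i\le M_j\cdot K_iM_j$. The right side is $\E[M_{i'}\cdot K_{i'}M_{i'}\mid\cG_j]\ge M_j\cdot K_{i'}M_j$. It remains to use $K_i\le K_j\le K_{i'}$.

Let $u$ lie in the $j$-th cell, and let $u'<u<u''$ be points of $(m_0,v)$ with $\nu([u',u])=\nu([u,u''])=\ell$. Let $S_-$ and $S_+$ be the conditional expectations, given $\cG_j$, of the $\nu$-averages of $Y$ over these two intervals. Then $S_-\le S(u)\le S_+$, and all three means lie in $[P(u'),P(u'')]$. Hence
\[
|S(u)-P(u)|\le P(u'')-P(u')+|S_+-\E S_+|+|S_--\E S_-|.
\]
By \eqref{e.varY}, $\Var S_\pm\le4/\ell$, so $D(u)\le P(u'')-P(u')+4\ell^{-1/2}$.

We now change variables so that $\nu$ becomes Lebesgue measure on a bounded open interval. Extend $D$ by zero, and extend $P$ by $-B$ on the left and by $2B$ on the right. The measure $\mu=\mathrm dP$ has mass $3B$, and
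\begin{equation}\label{e.window}
D(z)\le\mu([z-\ell,z+\ell])+4\ell^{-1/2}\qquad\text{for all }z\in\R,\ \ell>0.
\end{equation}
Indeed, if $z$ lies in the interval and the window leaves it, then the first term is at least $B$.

\smallskip
\noindent\emph{Step 2: a packing argument.}
For $i,n\in\mathbb Z$, call $J=[i4^{-n},(i+1)4^{-n})$ \emph{heavy} if $\mu(J)>|J|^{-1/2}$. Suppose that $D(z)>7\cdot2^n$. By \eqref{e.window} with $\ell=4^{-n}$, one of the three such intervals of length $\ell$ that meet $[z-\ell,z+\ell]$ is heavy. The set $\{D>7\cdot2^n\}$ thus has measure at most $3\cdot4^{-n}$ times the number of heavy intervals of length $4^{-n}$. Multiplying by $8^n$ and summing over $n$, we get
\[
\int_\R D^3\le C\sum_{J\text{ heavy}}|J|^{-1/2}.
\]
Heavy intervals have length at least $(3B)^{-2}$, so each contains a minimal one. The minimal heavy intervals are disjoint. If $J_0$ is one of them, the intervals containing $J_0$ contribute at most $2|J_0|^{-1/2}\le2\mu(J_0)$ to the sum. The sum is therefore at most $6B$.
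\end{proof}

For $K,L\in\cC$ and $u$ in the $j$-th cell, let $\Cov_u(K,L)$ be the covariance of $K_j(\tau)$ and $L_j(\tau)$ under $\P_j$. We write $J_v=[v/2,v)\cap[m_0,1)$.

\begin{proposition}\label{p.cov}
Let $K,L\in\cC$, $v\in(m_0,1]$ and $\Gamma=v^{-2}\int_{J_v}\gamma^K\gamma^L$. Then
\[
\int_{J_v}|\Cov_u(K,L)|\dd u\le C\big(B^K(v)B^L(v)\,\Gamma\big)^{1/3}+C(\Gamma/v)^{1/2}.
\]
\end{proposition}

\begin{proof}
Conditioning on $\cG_j$ and using \eqref{e.thermal}, we find
\[
|\Cov_u(K,L)|\le D^K(u)D^L(u)+3u^{-2}\big(\gamma^K(u)\gamma^L(u)\big)^{1/2}.
\]
The integral of the last term is at most $C(\Gamma/v)^{1/2}$ by the Cauchy--Schwarz inequality. By H\"older's inequality,
\[
\Big(\int_{J_v}D^KD^L\Big)^3\le\int_{J_v}\frac{u\,(D^K)^3}{\gamma^K+\eta}\ \int_{J_v}\frac{u\,(D^L)^3}{\gamma^L+\eta}\ \int_{J_v}\frac{(\gamma^K+\eta)(\gamma^L+\eta)}{u^2}.
\]
We apply Lemma~\ref{l.cubic} to the first two factors and let $\eta\to0$.
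\end{proof}

We finally relate susceptibilities to the increments of $y$. Define $\bar\gamma_j(K)$ like $\gamma_j(K)$, with $\bar\Lambda_j=\E[\Lambda_{j+1}\mid\cG_j]$ in place of $\Lambda_j$. In particular, $\bar\gamma_k=0$. The entries of $\Lambda_j$ and $\bar\Lambda_j$ are bounded by $1$. By \eqref{e.mart}, $\Lambda_j-\bar\Lambda_j\succeq0$ and $\sum_j\E\tr(\Lambda_j-\bar\Lambda_j)\le2^N$. Hence, for $K\in\cC$,
\begin{equation}\label{e.bar}
\int|\gamma^K-\bar\gamma^K|\le2^{N+1}K_k(\one)^2\max_{0\le j\le k}\delta_j.
\end{equation}
The factor $2^{N+1}$ is harmless, since we always send the mesh to zero with $N$ fixed.

\begin{lemma}\label{l.response}
Let $-1\le j<k$, let $\kappa\ge0$, and let $K\ge0$ be a kernel. If $x_{j+1}-x_j\ge\kappa K$, then $K[y_{j+1}-y_j]\ge2N\kappa\,\bar\gamma_j(K)$.
\end{lemma}

\begin{proof}
This is a Cram\'er--Rao inequality. We work conditionally on $\cG_j$. The vector $g_{j+1}$ has a density proportional to $e^{-U}$, where $U(g)=|g|^2/2-m_{j+1}\Phi_{j+1}(X_j+a_{j+1}g)$. By integration by parts, $\nabla U$ is centered with covariance $\E\nabla^2U\preceq\mathrm{Id}$, and $\E\nabla f=\Cov(f,\nabla U)$. Therefore $\Var f\ge|\E\nabla f|^2$. Taking $f=M_{j+1,A}$ and averaging over $\cG_j$, we obtain
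\[
y_{j+1,A}-y_{j,A}\ge2N\sum_{A'}(x_{j+1,A'}-x_{j,A'})\,\E\bar\Lambda_{j,AA'}^2.
\]
We multiply by $K_A$ and sum over $A$.
\end{proof}

\section{Interpolation through critical points}\label{s.interp}

In this section we compare $F^m(c,q)$ with $f^m(q)$. Fix an increasing sequence $c$ in $[0,1]$, and a path $q\in\cC^\sS$ whose coordinates are all strictly increasing. For $y\in\cC$ and $\eps\in[0,1]$, define
\[
p_{j,s}=R_s[y_j],\qquad R_j^\eps=(1-\eps)c_jR+\eps p_j,\qquad K_{j,s}=\partial_s\xi(R_j^\eps),\qquad w_{j,s}=K_{j,s}[y_j].
\]
Thus $p_{j,s}$ and $w_{j,s}$ are numbers, while $K_{j,s}$ and the coordinates of $R_j^\eps$ are kernels. All of them are nonnegative and increasing in $j$. Let
\[
\sH_\eps(y)=\sum_{j=0}^k\delta_j\big(\xi(R_j^\eps)[y_j]+q_j\cdot p_j\big),\qquad G(\eps)=\max_{y\in\cC_{\le2}}\{\sH_\eps(y)-\cF^*(y)\}.
\]
The gradient of $\sH_\eps$ at $y$ is the sequence
\begin{equation}\label{e.x}
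x_j=\xi(R_j^\eps)+(q_j+\eps w_j)\cdot R,
\end{equation}
which belongs to $\cC$. By Lemma~\ref{l.crit}, for each $\eps$ we can choose a maximizer such that $y=\nabla\cF(x)$. All the quantities below are evaluated at this pair $(x,y)$. We write $K_s=(K_{j,s})_j$, and view $R_s$ as a constant sequence.

\begin{lemma}[Sum rule]\label{l.sum}
We have $F^m(c,q)\le f^m(q)-\int_0^1G'(\eps)\dd\eps$, and for almost every $\eps$,
\begin{equation}\label{e.sum}
-G'(\eps)=\int\Big(c(u)\sum_s\Cov_u(K_s,R_s)-(1-c(u))\,p(u)\cdot w(u)\Big)\dd u.
\end{equation}
\end{lemma}

\begin{proof}
We have $\sH_0(y)=\la x^0,y\ra$ with $x_j^0=\xi(c_jR)+q_j\cdot R$. Choosing $y=\nabla\cF(x^0)$ shows that $G(0)\ge F^m(c,q)$. At $\eps=1$, the chosen maximizer has $y_{j,\emptyset}=1$, so $\sH_1(y)=\int\xi(p)+\la q,p\ra$. Restricting the supremum that defines $\cF^*$ to sequences $(r_j\cdot R)_j$ gives $\cF^*(y)\ge(\psi^m)^*(p)$. Thus $G(1)\le f^m(q)$.

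The function $G$ is Lipschitz, since $\partial_\eps\sH_\eps$ is bounded on $\cC_{\le2}$. Where $G$ is differentiable, its derivative equals $\partial_\eps\sH_\eps(y)$ at any maximizer. This is $\sum_{j,s}\delta_j\E_j[K_{j,s}(\tau)(p_{j,s}-c_jR_s(\tau))]$, which gives \eqref{e.sum}.
\end{proof}

The following bound takes the place of a convexity assumption on $\xi$.

\begin{proposition}[Product of susceptibilities]\label{p.product}
For every $\eps>0$, $s\in\sS$ and $0\le j\le k$,
\[
\bar\gamma_j(K_{j,s})\,\bar\gamma_j(R_s)\le(2N\eps)^{-2}.
\]
\end{proposition}

\begin{proof}
We may assume that $j<k$ and $\bar\gamma_j(R_s)>0$. Let $\Delta$ denote the increment from $j$ to $j+1$. Every term in the Taylor expansion of $\xi(R_{j+1}^\eps)$ around $R_j^\eps$ is a nonnegative kernel. Hence \eqref{e.x} gives
\[
\Delta x\ge\eps\,\Delta p_s\,K_{j,s}+(\Delta q_s+\eps\Delta w_s)R_s.
\]
We apply Lemma~\ref{l.response} to each of the two terms. Since $\Delta p_s=R_s[\Delta y]$ and $\Delta w_s\ge K_{j,s}[\Delta y]$, we get
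\begin{equation}\label{e.two}
\Delta p_s\ge2N(\Delta q_s+\eps\Delta w_s)\,\bar\gamma_j(R_s),\qquad\Delta w_s\ge2N\eps\,\Delta p_s\,\bar\gamma_j(K_{j,s}).
\end{equation}
As $\Delta q_s>0$, the first inequality shows that $\Delta p_s>0$. We insert the second into the first and divide by $\Delta p_s$.
\end{proof}

From now on, $o(1)$ denotes a quantity that tends to zero with the mesh, for fixed $N$ and $\xi$. Put $b_s=\lambda_s\partial_s\xi(\lambda)$. Since $p_j\le\lambda$, we have $K_{k,s}(\one)R_s(\one)\le b_s$. Hence both $|\Cov_u(K_s,R_s)|$ and $B^{K_s}(v)B^{R_s}(v)$ are at most $b_s$. By Proposition~\ref{p.product} and \eqref{e.bar}, Proposition~\ref{p.cov} applies with $\Gamma\le v^{-1}(N\eps)^{-2}+o(1)$. For each $v$, we obtain
\begin{equation}\label{e.block}
\int_{J_v}|\Cov_u(K_s,R_s)|\dd u\le C\,\frac{\big(B^{K_s}(v)B^{R_s}(v)\big)^{1/3}}{(N\eps)^{2/3}v^{1/3}}+C\min\Big(b_sv,\frac1{N\eps v}\Big)+o(1).
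\end{equation}
The error is uniform in $\eps$, $c$ and $q$. We will sum \eqref{e.block} over dyadic $v\in\{1,\frac12,\frac14,\dots\}$. For any $v_0>0$, the blocks with $v\le v_0$ contribute at most $b_sv_0$ to the left side, so the total error is still $o(1)$.

\begin{proposition}\label{p.upper}
Fix $\theta\in[0,1)$ and consider grids with $m_0=\theta$. Uniformly over $q\in\cC^\sS$,
\[
F^m(1,q)-f^m(q)\le C\sum_s\min\Big(\sqrt{b_s/N},\ b_s^{1/3}N^{-2/3}\theta^{-1/3}\Big)+o(1),
\]
where the second entry of the minimum is omitted if $\theta=0$.
\end{proposition}

\begin{proof}
By continuity, we may assume that $q$ is strictly increasing. Since $\min(\alpha,\beta)\le\alpha^{1/3}\beta^{2/3}$, the left side of \eqref{e.block} is at most
\[
C\min\big(b_sv,\ b_s^{1/3}(N\eps)^{-2/3}v^{-1/3}\big)+o(1).
\]
The two entries are equal at $v=(b_sN\eps)^{-1/2}$, so the sum of these minima over dyadic $v$ is at most $C(b_s/(N\eps))^{1/2}$. Only blocks with $v>\theta$ occur, so the sum is also at most $Cb_s^{1/3}(N\eps)^{-2/3}\theta^{-1/3}$. Both bounds are integrable in $\eps$, and we conclude by Lemma~\ref{l.sum} with $c=1$.
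\end{proof}

\section{Estimates on the Hopf formula}\label{s.hopf}

We next estimate the effect of switching off the levels close to $0$. From here on, constants may depend on $\xi$ and $M$, but not on $N$ or on the grid.

\subsection{A single spin}
Let $0=r_{-1}\le r_0\le\dots\le r_k\le r_{k+1}=T$, and set $\zeta=m_j$ on $[r_{j-1},r_j)$. Let $\Psi$ and $Z$ solve
\[
\partial_r\Psi+\Psi_{zz}+\zeta\Psi_z^2=0,\quad\Psi(T,\cdot)=\log\cosh,\qquad\mathrm dZ=2\zeta\Psi_z(r,Z)\dd r+\sqrt2\dd W,\quad Z_0=0,
\]
and put $h(r)=\E\Psi_z(r,Z_r)^2$. This is the usual continuous form of \eqref{e.rec} for one spin, as in \cite{AC}. The free energy of the spin is $T-\Psi(0,0)$, and its gradient is $(h(r_j))_j$. The function $\Psi$ is even in $z$, with $|\Psi_z|\le1$, $0\le\Psi_{zz}\le1$ and bounded higher derivatives in $z$. In particular, $h(0)=0$.

For $r\in\cC^\sS$, we thus have $\nabla\psi^m(r)_{j,s}=\lambda_sh_s(r_{j,s})$, where $h_s$ is associated with the coordinate $s$. We only use this for $r$ as in \eqref{e.critp}, so that $T$ can be fixed in terms of $\xi$ and $M$.

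\begin{lemma}\label{l.spin}
The following hold with constants depending only on $T$.
\begin{enumerate}
\item Replace $m_j$ by $m_j^\theta=\theta+(1-\theta)m_j$, keeping $(r_j)$ fixed. Then $h(r)$ and $\partial_\theta\Psi(0,0)$ are $C$-Lipschitz in $\theta$.
\item We have $C^{-1}\le h'\le2$. The function $h'$ is Lipschitz, and $h''(r)\ge r/C-8\zeta(r)$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal L=\partial_r+\partial_z^2+2\zeta\Psi_z\partial_z$.

(1) Let a tilde denote the objects associated with a second coefficient $\tilde\zeta$. The function $d=\tilde\Psi_z-\Psi_z$ vanishes at time $T$ and solves
\[
\tilde{\mathcal L}d+2\tilde\zeta\Psi_{zz}d=-2(\tilde\zeta-\zeta)\Psi_z\Psi_{zz}.
\]
The maximum principle gives $|d|\le C|\tilde\zeta-\zeta|_{L^\infty}$. By Gronwall's lemma, the same bound holds for $|\tilde Z-Z|$, and hence for $|\tilde h-h|$. Finally, $\mathcal L\partial_\theta\Psi=-(\partial_\theta\zeta)\Psi_z^2$, so $\partial_\theta\Psi(0,0)=\int_0^T(\partial_\theta\zeta)h$. Here $\partial_\theta\zeta$ takes values in $[0,1]$ and does not depend on $\theta$.

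(2) We have $\mathcal L\Psi_z=0$, $\mathcal L\Psi_{zz}=-2\zeta\Psi_{zz}^2$ and $(\mathcal L+6\zeta\Psi_{zz})\Psi_{zzz}=0$. By It\^o's formula,
\begin{equation}\label{e.hh}
h'=2\E\Psi_{zz}^2,\qquad h''=4\E\Psi_{zzz}^2-8\zeta\,\E\Psi_{zz}^3,
\end{equation}
with the derivatives evaluated at $(r,Z_r)$. Let $\varphi(z)=\tanh z/\cosh^2z$. For $z\ge0$,
\[
\varphi''=(12\tanh^2z-8)\varphi,\qquad|\varphi'|\le2\cosh^{-2}z,\qquad|\Psi_z|\le\min(1,z)\le2\tanh z.
\]
Therefore $2e^{-16(T-r)}\varphi(z)$ is a subsolution for $\mathcal L+6\zeta\Psi_{zz}$ on $\{z\ge0\}$. It agrees with $-\Psi_{zzz}$ at $r=T$ and at $z=0$. By the maximum principle, $-\Psi_{zzz}\ge2e^{-16T}\varphi$ for $z\ge0$. Integrating from $z$ to infinity gives $\Psi_{zz}\ge e^{-16T}\cosh^{-2}z$.

Since $|Z_r-\sqrt2W_r|\le2\sqrt{Tr}$, the event $\{1\le Z_r/\sqrt r\le4\sqrt T+2\}$ has probability at least $C^{-1}$. On this event, $\Psi_{zz}\ge C^{-1}$ and $\Psi_{zzz}^2\ge r/C$. The claims now follow from \eqref{e.hh}.
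\end{proof}

\subsection{Shifting the grid}

\begin{proposition}\label{p.semi}
Let $m_0=0$, let $q\in\cC^\sS$ be bounded by $M$, and let $\theta\in[0,1/2)$. With the values $(q_j)$ kept fixed,
\[
2f^{m^\theta}(q)-f^{m^{2\theta}}(q)\le f^m(q)+C\theta^2.
\]
\end{proposition}

\begin{proof}
Let $(p,r)$ be an optimal pair as in \eqref{e.critp} for the grid $m^\theta$. For $\theta'\in\{0,\theta,2\theta\}$, put $p'=\nabla\psi^{m^{\theta'}}(r)$. The cells of $m^{\theta'}$ have lengths $(1-\theta')\delta_j$. Using $p'$ in \eqref{e.fm}, we get
\[
f^{m^{\theta'}}(q)\ge\psi^{m^{\theta'}}(r)+(1-\theta')\sum_{j=0}^k\delta_j\big(\xi(p_j')-\nabla\xi(p_j)\cdot p_j'\big),
\]
with equality for $\theta'=\theta$. By Lemma~\ref{l.spin}(1), $|p_j'-p_j|\le C\theta$. The last bracket is stationary at $p_j'=p_j$, so replacing $p'$ by $p$ costs at most $C\theta^2$. After this replacement, the second term is affine in $\theta'$. The first term has a Lipschitz derivative in $\theta'$, again by Lemma~\ref{l.spin}(1). Adding the inequalities for $\theta'=0$ and $\theta'=2\theta$ gives the result.
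\end{proof}

\subsection{Models without field}
When $\nabla\xi(0)=0$, the optimal overlap at level $u$ is of order at most $u$. Weakening the interaction at small levels then costs little. In this subsection, we use
\begin{equation}\label{e.uniform}
m_j=\frac j{k+1},\qquad q_{j,s}^\circ=\frac{j+1}{(k+1)^2}.
\end{equation}
The path $q^\circ$ is strictly increasing and tends to zero with the mesh. By Lemma~\ref{l.grid}, $f^m(q^\circ)=f_\lambda(1,0)+o(1)$.

\begin{proposition}\label{p.small}
Assume that $\nabla\xi(0)=0$. Uniformly over increasing sequences $c$ in $[0,1]$,
\[
F^m(c,0)\ge f_\lambda(1,0)-C\int_0^1(1-c(u))u^2\dd u-o(1).
\]
\end{proposition}

\begin{proof}
Let $(p,r)$ be an optimal pair as in \eqref{e.critp} for $q^\circ$. Since $\xi$ is convex along rays in $\R_+^\sS$, Proposition~\ref{p.lower} gives
\[
F^m(c,0)\ge f^m(q^\circ)-\la q^\circ,p\ra-\int(1-c)\,p\cdot\nabla\xi(p).
\]
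For $j<k$, put $\eta_j=|q_j^\circ|+|r_{j+1}-r_j|$. Since $\sum_j\eta_j\le C$, we have $\sum_j\delta_j\sqrt{\eta_j}=o(1)$. It thus suffices to show that
\begin{equation}\label{e.small}
p_j\cdot\nabla\xi(p_j)\le C(m_j^2+\sqrt{\eta_j})\qquad\text{for }j<k.
\end{equation}

Fix $j$ and drop it from the notation for $p$, $r$ and $q^\circ$. Let $\Delta$ denote the increment from $j$ to $j+1$, and evaluate $h_s$ and $h_s'$ at $r_s$. We have $\Delta p_s=\lambda_s\beta_s\Delta r_s>0$, where $\beta_s$ is the average of $h_s'$ over $[r_s,r_s+\Delta r_s]$. Lemma~\ref{l.spin}(2) gives $1/\beta_s\le1/h_s'+C\eta_j$. Moreover, $\Delta r\ge\nabla^2\xi(p)\Delta p$ coordinatewise.

We now use that $\xi$ has no linear term, and then the inequality $2p_sp_{s'}\le p_s^2\Delta p_{s'}/\Delta p_s+p_{s'}^2\Delta p_s/\Delta p_{s'}$. This gives
\[
\sum_s\lambda_sh_s\,(r_s-q_s^\circ)=p\cdot\nabla\xi(p)\le p\cdot\nabla^2\xi(p)p\le\sum_sp_s^2\frac{\Delta r_s}{\Delta p_s}=\sum_s\lambda_s\frac{h_s^2}{\beta_s}.
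\]
Therefore
\[
\sum_s\lambda_s\frac{h_s}{h_s'}\,(r_sh_s'-h_s)\le C\eta_j.
\]
On $[0,r_s)$ we have $\zeta\le m_j$. By Lemma~\ref{l.spin}(2),
\[
r_sh_s'-h_s=\int_0^{r_s}z\,h_s''(z)\dd z\ge\frac{r_s^3}C-4m_jr_s^2,\qquad\frac{r_s}C\le\frac{h_s}{h_s'}\le Cr_s.
\]
Hence $\sum_s\lambda_sr_s^4\le Cm_j\sum_s\lambda_sr_s^3+C\eta_j$, and Young's inequality gives $\sum_s\lambda_sr_s^4\le C(m_j^4+\eta_j)$. Since $p\cdot\nabla\xi(p)\le p\cdot r\le2\sum_s\lambda_sr_s^2$, the Cauchy--Schwarz inequality yields \eqref{e.small}.
\end{proof}

\section{Proof of the main result}\label{s.proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(1) and (2)]
By continuity, we may assume that $q$ is a step path. We take grids with $m_0=0$ that contain its jumps, and let the mesh tend to zero. Part (1) follows from Lemma~\ref{l.grid}, Proposition~\ref{p.lower}, and Proposition~\ref{p.upper} with $\theta=0$.

For part (2), let $\theta=N^{-2/7}/4$. We use Proposition~\ref{p.concave}, then Propositions~\ref{p.upper} and~\ref{p.lower}, and finally Proposition~\ref{p.semi} and Lemma~\ref{l.grid}:
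\begin{align*}
\bar F_N(1,q)&\le2F^{m^\theta}(1,q)-F^{m^{2\theta}}(1,q)\\
&\le2f^{m^\theta}(q)-f^{m^{2\theta}}(q)+CN^{-2/3}\theta^{-1/3}+o(1)\\
&\le f_\lambda(1,q)+C\theta^2+CN^{-2/3}\theta^{-1/3}+o(1).
\end{align*}
Both error terms are of order $N^{-4/7}$.
\end{proof}

For part (3), we choose $c<1$ near $0$ and let the negative term in \eqref{e.sum} absorb the covariances at small levels. We need one more property of the critical points of Section~\ref{s.interp}.

\begin{lemma}\label{l.ising}
In the setting of Section~\ref{s.interp}, assume that $q\le1$ and $\min_s\lambda_s\ge1/M$. Then, for all $\eps>0$, $j$ and $s$,
\[
\bar\gamma_j(K_{j,s})\le\frac C{N\eps^2},\qquad w_{j,s}\le\frac C\eps\,p_{j,s}.
\]
\end{lemma}

\begin{proof}
For a site $i$, let $L_i=\sum_{A\ni i}X_{k,A}\sigma_A$ and $v_i=2N\sum_{A\ni i}x_{k,A}$. The number $v_i/N$ is the decrease of $x_k(\tau)$ when the $i$-th coordinate of $\tau=\one$ is flipped. This flip changes $R$ by $2/N$, so \eqref{e.x} gives $v_i\le C$. By \eqref{e.ibp} and \eqref{e.BL}, we have $0\le\E L_i\le v_i$ and $\Var L_i\le v_i$.

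Given $\cG_k$ and the other spins, the variance of $\sigma_i$ is $\cosh^{-2}L_i$. By \eqref{e.mart}, for $-1\le j<k$,
\[
\E\bar\Lambda_{j,\{i\}\{i\}}\ge\E\Var(\sigma_i\mid\cG_k)\ge\E\cosh^{-2}L_i\ge C^{-1}.
\]
Keeping only the diagonal terms in its definition, we get $\bar\gamma_j(R_s)\ge1/(CN)$ for these $j$. The first claim now follows from Proposition~\ref{p.product} and from $\bar\gamma_k=0$.

The first inequality in \eqref{e.two} gives $\eps\Delta w_s\le C\Delta p_s$. Since $x_0\ge\eps w_{0,s}R_s$, Lemma~\ref{l.response} with $j=-1$ also gives $\eps w_{0,s}\le Cp_{0,s}$. Summing over the levels yields the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(3)]
Define $\theta$ by $\theta^{29/10}=N^{-2/3}$, that is, $\theta=N^{-20/87}$. By part (1), we may assume that $N$ is large enough that $\theta<1/16$. We use the grid and the path $q^\circ$ from \eqref{e.uniform}, with $k+1$ divisible by $4$, and we set
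\[
\rho(u)=\min\big(1,(\theta/u)^{29/10}\big)\one_{\{u<1/4\}},\qquad c_j=1-\rho(m_j).
\]
Then $c=0$ on $[0,\theta]$, and $1-c\ge\rho$ everywhere.

\smallskip
\noindent\emph{Step 1: extrapolation.}
The sequence $(\xi(c_jR))_j$ is constant after the level with $m_j=1/4$, so the later levels can be dropped from \eqref{e.rec}. Multiply the remaining $m_j$ by $0$, $1$ or $2$. The resulting free energies are $\bar F_N(1,0)$, $F^m(c,0)$ and $F^m(\tilde c,0)$, where $\tilde c(u)=c(u/2)$. By Proposition~\ref{p.concave},
\[
\bar F_N(1,0)\le2F^m(c,0)-F^m(\tilde c,0).
\]
Since $29/10<3$, we have $\int_0^1\rho(u/2)u^2\dd u\le CN^{-2/3}$. Proposition~\ref{p.small} therefore gives $F^m(\tilde c,0)\ge f_\lambda(1,0)-CN^{-2/3}-o(1)$. Also $F^m(c,0)\le F^m(c,q^\circ)$, because $\nabla\cF\ge0$. By Lemma~\ref{l.sum} with $q=q^\circ$, it remains to prove that, uniformly over almost every $\eps$,
\begin{equation}\label{e.goal}
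-G'(\eps)\le CN^{-2/3}\eps^{-10/11}+o(1).
\end{equation}

\smallskip
\noindent\emph{Step 2: reduction to small blocks.}
We insert \eqref{e.block} into \eqref{e.sum}. Blocks with $v\le\theta$ do not contribute, since $c$ vanishes there. Using $\min(\alpha,\beta)\le\alpha^{1/10}\beta^{9/10}$ and $\theta\ge N^{-1/4}$, we have
\[
\sum_{v>\theta}\min\Big(b_sv,\frac1{N\eps v}\Big)\le C(N\eps)^{-9/10}\theta^{-4/5}\le CN^{-7/10}\eps^{-9/10}.
\]
Let $E_v$ be the first term on the right side of \eqref{e.block}, summed over $s$. The four blocks with $v>1/16$ satisfy $E_v\le C(N\eps)^{-2/3}$.

For dyadic $v\in(\theta,1/16]$, put $\pi_v=p(2v)\cdot w(2v)$ and $z_v=v^{-19/10}\pi_v$. The intervals $[2v,4v)$ are disjoint subsets of $(\theta,1/4)$, and $p\cdot w$ is increasing. Hence
\begin{equation}\label{e.penalty}
\int(1-c)\,p\cdot w\ge\sum_v\pi_v\int_{2v}^{4v}\rho\ge C^{-1}N^{-2/3}\sum_vz_v.
\end{equation}

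\smallskip
\noindent\emph{Step 3: absorption.}
Fix a dyadic $v\in(\theta,1/16]$. For either sequence $K_s$ or $R_s$, we have $0\le S\le C$, and thus $\E S^2\le C\E S$. This gives
\[
B^{R_s}(v)\le Cp_s(2v)^{1/2},\qquad B^{K_s}(v)\le Cw_s(2v)^{1/2}.
\]
For $K_s$ we have a second bound. By \eqref{e.sandwich}, $\|S(u)\|_{L^2}\le\|v^{-1}\int_v^{2v}Y\|_{L^2}$ for $u<v$. Then \eqref{e.varY}, Lemma~\ref{l.ising} and \eqref{e.bar} give
\[
B^{K_s}(v)\le w_s(2v)+C(\sqrt N\eps v)^{-1}+o(1).
\]
Lemma~\ref{l.ising} also gives $w_s\sqrt{p_s}\le C\eps^{-1/4}(p_sw_s)^{3/4}$. Multiplying the two resulting bounds on $B^{K_s}B^{R_s}$, we obtain
\[
\big(B^{K_s}(v)B^{R_s}(v)\big)^2\le C\pi_v^{1/2}\Big(\eps^{-1/4}\pi_v^{3/4}+(\sqrt N\eps v)^{-1}\Big)+o(1).
\]
We take sixth roots, and substitute $\pi_v=v^{19/10}z_v$ and $N^{-1}\le v^{87/20}$. This yields
\[
E_v\le CN^{-2/3}\Big(v^{1/16}\eps^{-17/24}z_v^{5/24}+v^{1/48}\eps^{-5/6}z_v^{1/12}\Big)+o(1).
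\]
We subtract the corresponding term of \eqref{e.penalty}. By Young's inequality, the difference is at most
\[
CN^{-2/3}v^{1/48}\big(\eps^{-17/19}+\eps^{-10/11}\big)+o(1).
\]
Summing over the dyadic $v\in(\theta,1/16]$ and adding the bounds from Step~2 proves \eqref{e.goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.main}]
We restore the parameter $t$ for the first statement. At every size,
\[
0\le\frac1N\E\max_\sigma H_N(\sigma)-\frac{t\xi(\lambda)-\bar F_N(t,0)}{\sqrt{2t}}\le\frac{\log2}{\sqrt{2t}}.
\]
Apply this and \eqref{e.main1} to the systems of size $nN$ with proportions $\lambda$, and let $n\to\infty$. This shows that the ratio defining $e_\lambda$ is Cauchy as $t\to\infty$. The bound follows on dividing \eqref{e.main1} by $\sqrt{2t}$ and letting $t\to\infty$.

For the variance, take $t=1$ again, and let $\phi(\theta)=\theta^{-1}\log\E e^{-\theta NF_N(1)}$, where $\E$ averages over the original disorder. This function is convex on $[0,1]$ by Proposition~\ref{p.concave}, with $\phi(0)=-N\bar F_N(1,0)$ and $\phi'(0)=\frac12\Var(NF_N(1))$. If $\theta$ belongs to the grid \eqref{e.uniform}, then $\phi(\theta)=-NF^m(\one_{[\theta,1)},0)$. Proposition~\ref{p.small} and \eqref{e.main3} therefore give, for rational $\theta\in(0,1)$ and then by continuity,
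\[
\tfrac12\Var(NF_N(1))\le\frac{\phi(\theta)-\phi(0)}\theta\le CN\,\frac{N^{-2/3}+\theta^3}\theta.
\]
Choosing $\theta=N^{-2/9}/2$ gives the bound $CN^{5/9}$. The standard deviation of $F_N(1)$ is thus $O(N^{-13/18})$, and the $L^2$ estimate follows from Theorem~\ref{t.main}.
\end{proof}

\end{document}
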